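\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,hcentering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\gal}{\mathrm{gal}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
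\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Semi-stable reduction of abelian varieties over Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An abelian variety of dimension $g$ over a number field becomes semi-stable over its $12$-torsion field, a Galois extension of degree $\exp(O(g^2))$. Philip showed that, if the extension is not required to be Galois, the optimal degree is the Minkowski number $M(2g)=\exp(2g\log g+O(g))$. We prove that a Galois extension of degree $M(2g)^{1+o(1)}$ always suffices, uniformly in the base field. The exponent is optimal over every fixed number field, including $\Q$, even for non-Galois extensions. Although the local obstructions are solvable groups, the extension cannot in general be solvable: solvable extensions may need degree $\exp(g^{2-o(1)})$. The same statements hold for the stable reduction of curves.
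\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\addtocounter{subsection}{1}

\subsubsection{} Let $A$ be an abelian variety of dimension $g$ over a number field $K$. By a theorem of Grothendieck, \cite{sga} exposé IX, there is a finite Galois extension $L/K$ such that $A_L$ is semi-stable. We ask how small $L$ can be in terms of $g$. By Raynaud's criterion one can take $L=K(A[12])$, see \cite{sga} IX~4.7 and \cite{SZ95}, and this gives a degree $\exp(O(g^2))$. When the Galois condition is dropped, Philip proves in \cite{Ph21} and \cite{Ph24} that the best bound valid for all $K$ is $M(2g)$, where
\[
M(n)=\prod_p p^{\,\sum_{i\geq 0}\lfloor n/(p^i(p-1))\rfloor}
\]
is the Minkowski number. The estimates of Chebyshev and Mertens give
\begin{equation}\label{eq:mink}
\log M(n)=n\log n+O(n).
\end{equation}
That argument only bounds the degree of the Galois closure by $M(2g)!$. To our knowledge, no bound of smaller order than $\exp(O(g^2))$ was known for Galois extensions. Our main result is that the Minkowski bound almost holds for them.

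\begin{theo}\label{theo:main}
There is an absolute constant $C$ with the following property. For every number field $K$ and every abelian variety $A$ of dimension $g\geq 2$ over $K$, there is a Galois extension $L/K$ such that $A_L$ is semi-stable and
\[
[L:K]\leq M(2g)\,\exp\big(Cg\sqrt{\log g}\big).
\]
\end{theo}

The examples of \cite{Ph24} which attain $M(2g)$ are defined over number fields that are not controlled. In section~\ref{sec:opt} we give a lower bound over any prescribed field. Let $d_g(K)$, respectively $d_g^{\gal}(K)$, be the least integer $d$ such that every abelian variety of dimension $g$ over $K$ becomes semi-stable over an extension, respectively a Galois extension, of degree at most $d$.

\begin{theo}\label{theo:fixed}
There is an absolute constant $C$ such that, for every number field $K$ and every $g\geq 2$,
\[
M(2g)\,e^{-Cg}\leq d_g(K)\leq d_g^{\gal}(K)\leq M(2g)\,e^{Cg\sqrt{\log g}}.
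\]
In particular $\log d_g(K)$ and $\log d_g^{\gal}(K)$ are both asymptotic to $2g\log g$, uniformly in $K$.
\end{theo}

\subsubsection{}\label{par:monod} We recall what is needed about abelian varieties. For a $p$-adic field $F$, we write $G_F\supset I_F\supset P_F$ for its absolute Galois, inertia and wild inertia groups. Let $v$ be a place of $K$ above $p$ and let $\ell\neq p$ be a prime.

\begin{defin}
The finite monodromy group $\Phi_{A,v}$ is the image of $I_{K_v}$ acting on the semisimplification of the $I_{K_v}$-module $V_\ell(A)$.
\end{defin}

By \cite{sga} IX~3.5, 3.6 and 4.3, this group is finite and the character of $I_{K_v}$ on $V_\ell(A)$ takes integer values. Moreover, $A$ is semi-stable over a finite extension $E/K_v$ if and only if $I_E$ acts unipotently on $V_\ell(A)$, that is, has trivial image in $\Phi_{A,v}$. These groups are studied in \cite{SZ98} and \cite{Ph24}, and \cite{Ph26} is a survey.

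\medskip

For arbitrary extensions only the orders of the groups $\Phi_{A,v}$ matter, since the least degree is their least common multiple by \cite{Ph21}. For a Galois extension there are two further difficulties. First, $\Gal(L/K)$ must have every $\Phi_{A,v}$ as a subquotient, and many different groups can occur above the same prime. Second, the extension must be built with conditions at wildly ramified places. This is a Grunwald problem. For solvable groups Demeio \cite{De26} solves such problems up to the Brauer--Manin obstruction, but that obstruction cannot be ignored at the places we need. Furthermore, solvable groups are too large for our purpose.

\begin{theo}\label{theo:solv}
Let $\varepsilon>0$. For every large enough $g$, there are a number field $K$ and an abelian variety $A$ of dimension $g$ over $K$ such that every solvable Galois extension $L/K$ with $A_L$ semi-stable satisfies $[L:K]\geq \exp(g^{2-\varepsilon})$.
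\end{theo}

\subsubsection{} Section~\ref{sec:local} is local. We show in theorem~\ref{theo:local} that wild monodromy is killed by extensions of two explicit kinds, placed over an étale algebra of degree at most $2g$. The first kind has an affine or bounded Galois group, and the second has a Galois group of Heisenberg type. The starting point is the reduction to primitive representations together with a theorem of P.~Hall. This method is classical: see \cite{Ro58} for $p$-groups and \cite{Ko77} for local Galois groups. Our task is to keep the degree of the étale algebra below $2g$, because this degree gives the leading term of the final bound.

\subsubsection{} Section~\ref{sec:global} is global. We solve the Grunwald problem for the groups of Heisenberg type after enlarging them slightly. One extra coordinate, which is trivial at the prescribed places, cancels the global obstruction. This is in the spirit of the auxiliary primes of Scholz and Reichardt. We then place the local algebras, for all residue characteristics at once, in a single extension of $K$ of degree close to $2g$. The Galois group of its closure lies in a symmetric group whose order accounts for the factor $M(2g)$. Everything else contributes to the error term.

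\subsubsection{} The lower bounds are proved in section~\ref{sec:opt} with hyperelliptic Jacobians. The three theorems therefore also hold for the stable reduction of curves, see corollary~\ref{cor:curves}.

Unlike the equality of \cite{Ph24}, our results are only asymptotic. We do not determine the exact values of $d_g(K)$ and $d_g^{\gal}(K)$, and we do not know whether the factor $\sqrt{\log g}$ can be removed from theorem~\ref{theo:main}.

\section{Wild monodromy and Heisenberg extensions}\label{sec:local}

\subsection{Rational representations and controlling families}

\subsubsection{} In this section $F$ is a finite extension of $\Q_p$, and its extensions are taken in a fixed algebraic closure. Recall that $P_{F'}=P_F\cap G_{F'}$ for every finite extension $F'/F$.

\begin{defin}
A continuous finite-dimensional representation $V$ of $G_F$ over $\Q_\ell$, with $\ell\neq p$, is called \emph{rational} if the character of $P_F$ on $V$ takes values in $\Q$. The image of $P_F$ in $\GL(V)$ is automatically finite.

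Let $(E_i/F_i)$ be a finite family of finite Galois extensions, where each $F_i$ is a finite extension of $F$. Let $E$ be the Galois closure over $F$ of the compositum of the $E_i$. The family \emph{controls} $V$ if $P_E$ acts trivially on $V$. The \emph{weight} of the member $E_i/F_i$ is $[F_i:F]$.
\end{defin}

We fix the constants $q_0=2^{10}$ and $b=2^{30}$, whose values are unimportant.

\begin{defin}\label{def:types}
Let $E/F$ be a finite Galois extension of $p$-adic fields.
\begin{enumerate}
\item It is \emph{small} if either $p\leq q_0$ and its group embeds in $\mfS_b$, or $p>q_0$ and its group embeds in $\F_p\rtimes\F_p^\times$.
\item It is a \emph{Heisenberg extension of level} $r\geq 1$ if it is cut out by a representation of $G_F$ on $\F_p\oplus W\oplus\F_p$ of the form
\begin{equation}\label{eq:heis}
\begin{pmatrix}\omega& *& *\\ 0& t& *\\ 0&0&1\end{pmatrix},
\end{equation}
where $\dim_{\F_p}W\leq 2r+1$ and $t(G_F)\subset\GL(W)$ has order prime to $p$.
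\end{enumerate}
\end{defin}

\subsubsection{} For $r\geq 1$ put $q(p,r)=p^{\max(r,2)}$. The rest of this section proves the following statement.

\begin{theo}\label{theo:local}
A rational representation of $G_F$ of dimension $n$ is controlled by a family of small extensions and Heisenberg extensions with the following properties. If $n_0$ is the total weight of the small members and $n_r$ that of the Heisenberg members of level $r$, then
\begin{enumerate}
\item\label{it:sum} $n_0+\sum_{r\geq1}n_r\leq n$;
\item\label{it:small} $n_0\leq n/(p-1)$;
\item\label{it:heis} $n_r\leq 16\,r\,n/q(p,r)$ for every $r\geq 1$.
\end{enumerate}
\end{theo}

\subsection{Primitive representations}

\subsubsection{} Let $V$ be a rational representation and let $P$ be the image of $P_F$ in $\GL(V)$. We say that $V$ is \emph{primitive} if every abelian subgroup of $P$ normalised by $G_F$ is cyclic.

\begin{lem}\label{lem:prim}
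It is enough to prove theorem~\ref{theo:local} for primitive representations.
\end{lem}

\begin{proof}
We argue by induction on $\dim V$, for all $F$ at once. Suppose that $N\subset P$ is abelian, not cyclic, and normalised by $G_F$. The primitive idempotents $e$ of $\Q[N]$ are permuted by $G_F$, and $V=\bigoplus_e eV$. The group $N$ acts on each $eV$ through a cyclic quotient, so $eV\neq V$. Let $G_{F_e}$ be the stabiliser of $e$. Then
\[
V\simeq\bigoplus_{e}\Ind_{G_{F_e}}^{G_F}eV,
\]
where $e$ now runs over representatives of the orbits. The trace of $\sigma\in P_{F_e}$ on $eV$ is the trace of $\sigma e$ on $V$, which is rational. The induction hypothesis therefore applies to each $eV$ over $F_e$.

Take the union of the resulting families. The corresponding group $P_E$ is normal in $G_F$ and acts trivially on the chosen spaces $eV$, hence on $V$. In passing from $F_e$ to $F$, weights and dimensions are both multiplied by $[F_e:F]$. The three inequalities follow by summation.
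\end{proof}

\subsubsection{}\label{par:hall} Assume now that $V$ is primitive and that $P\neq 1$. Every characteristic abelian subgroup of $P$ is then cyclic. By a theorem of P.~Hall, \cite{Hu67} Satz III.13.10, $P$ is a central product $D\circ R$ where:
\begin{itemize}
\item $D$ is either trivial, in which case we put $r=0$, or extraspecial of order $p^{1+2r}$ with $r\geq1$, and of exponent $p$ if $p$ is odd;
\item $R$ is cyclic, or $p=2$ and $R$ is dihedral, semidihedral or quaternion of order at least $16$.
\end{itemize}
We may assume that $R$ contains the centre of $D$. Put $Z=R$ if $R$ is cyclic, and otherwise let $Z$ be the cyclic subgroup of index $2$ of $R$. Write $|Z|=p^a$, so that $a\geq 1$. Put $\bp=p$ for odd $p$ and $\bp=4$ for $p=2$, and define
\[
P_0=DZ,\qquad Z_0=\{z\in Z\mid z^{\bp}=1\},\qquad \Omega=DZ_0=\{x\in P_0\mid x^{\bp}=1\}.
\]

These subgroups and $Z$ are characteristic in $P$. Indeed, if $P\neq P_0$ then $a\geq3$, the Frattini subgroup of $P$ is $Z^2$, and $P_0$ is the centraliser of the subgroup of order $4$ of $Z^2$. In all cases $Z$ is the centre of $P_0$.

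\begin{lem}\label{lem:dim}
We have $\dim V\geq \varphi(p^a)\,p^r$, where $\varphi$ is Euler's function.
\end{lem}

\begin{proof}
The cyclic $p$-group $Z$ acts faithfully, so one of its faithful characters occurs in $V\otimes\overline{\Q}_\ell$. By rationality all $\varphi(p^a)$ of them occur. If $r\geq1$, each of the corresponding eigenspaces is a representation of $D$ with non-trivial central character. Its dimension is therefore a multiple of $p^r$.
\end{proof}

\subsection{Interlude on Heisenberg groups}

We keep the notation of paragraph~\ref{par:hall} and assume $r\geq1$. The commutator subgroup $\Omega'$ is central of order $p$. The quotient $W=\Omega/\Omega'$ is an $\F_p$-vector space of dimension $2r$ if $p$ is odd, and at most $2r+1$ if $p=2$. The kernel of $\Aut\Omega\to\GL(W)$ is $\Hom(W,\Omega')$.

\begin{lem}\label{lem:matrix}
Let $H\subset\Aut\Omega$ have order prime to $p$. Then $\Omega\rtimes H$ has a representation of the form \eqref{eq:heis} which is faithful on $\Omega$, and in which $t$ is the action of $H$ on $W$.
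\end{lem}

\begin{proof}
We write $\Omega'$ additively and define an $H$-equivariant bilinear map $\beta\colon W\times W\to\Omega'$. For odd $p$ it is half the commutator. For $p=2$ we choose a bilinear map whose restriction to the diagonal is the squaring map, and we average it over $H$.

Let $\Omega_\beta$ be the set $\Omega'\times W$ with the law
\[
(c,w)(c',w')=(c+c'+\beta(w,w'),\,w+w').
\]
The central extensions $\Omega$ and $\Omega_\beta$ of $W$ by $\Omega'$ have the same commutator and $p$-th power maps, so they are isomorphic. The action of $H$ transported from $\Omega$ and the diagonal action on $\Omega_\beta$ differ by a cocycle with values in $\Hom(W,\Omega')$. This cocycle is a coboundary because $p\nmid|H|$. We may thus choose the isomorphism to be equivariant.

The element $(c,w)h$ of $\Omega_\beta\rtimes H$ acts on the vector space $\Omega'\oplus W$ by the affine map
\[
(c',w')\longmapsto (hc'+\beta(w,hw')+c,\;hw'+w).
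\]
The matrices of these affine maps give the required representation.
\end{proof}

\begin{lem}\label{lem:exp}
An automorphism of $\Omega$ of $p$-power order has order at most $2pr$ if $p$ is odd, and at most $8r$ if $p=2$.
\end{lem}

\begin{proof}
A unipotent element of $\GL_{2r+1}(\F_p)$ of order $p^c$ satisfies $p^{c-1}\leq 2r$. For odd $p$, the law $x+y=xy[y,x]^{1/2}$ makes $\Omega$ a vector space of dimension $2r+1$ on which $\Aut\Omega$ acts linearly and faithfully. For $p=2$, the image of the automorphism in $\GL(W)$ has order at most $4r$, and the kernel $\Hom(W,\Omega')$ has exponent $2$.
\end{proof}

\subsection{Conclusion}

\subsubsection{} We prove theorem~\ref{theo:local} for a primitive representation $\rho\colon G_F\to\GL(V)$ of dimension $n$. If $P=1$ the empty family works, so we assume $P\neq1$ and keep the notation of paragraph~\ref{par:hall}.

By \cite{Iw55} we can write $G_F=P_F\rtimes T$. This gives a homomorphism
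\[
\theta\colon G_F\longrightarrow P\rtimes\Aut P,\qquad \sigma\tau\longmapsto\big(\rho(\sigma),\ \text{conjugation by }\rho(\tau)\big)\qquad(\sigma\in P_F,\ \tau\in T).
\]
It agrees with $\rho$ on $P_F$, and its component in $\Aut P$ is tamely ramified.

\subsubsection{The case $p^r\leq q_0$.} This includes the case $r=0$. Through $\theta$, the group $G_F$ acts transitively on the set $P$, with $P_F$ acting by translations. It permutes the cosets of $\Omega$. Let $G_{F'}$ be the stabiliser of the coset $\Omega$, and let $E'/F'$ be cut out by the action of $G_{F'}$ on this coset.

If $p\leq q_0$ then $|\Omega|=p^{2r}|Z_0|\leq b$. If $p>q_0$ then $r=0$, the group $\Omega$ has order $p$, and the action is affine. So $E'/F'$ is small. The absolute Galois group of the Galois closure of $E'/F$ acts trivially on the set $P$. Hence $E'/F'$ controls $V$.

Its weight is $[P:\Omega]$. For odd $p$ this equals $p^{a-1}$. For $p=2$ it is $1$ if $a\leq2$, and at most $2^{a-1}$ otherwise. In all cases it is at most $\varphi(p^a)/(p-1)\leq n/(p-1)$, as required.

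\subsubsection{The case $p^r>q_0$.} We first separate $\Omega$ from $Z$. If $P=P_0$ put $F_1=F$. Otherwise let $G_{F_1}$ be the centraliser of $Z_0$ in $G_F$, which has index $2$. In both cases $\rho(P_{F_1})=P_0$. The construction of $\theta$, applied over $F_1$, gives
\[
\theta_1\colon G_{F_1}\longrightarrow P_0\rtimes\Aut P_0 .
\]

If $Z=Z_0$ then $P_0=\Omega$, and we put $F_2=F_1$ and $\theta_\Omega=\theta_1$. Otherwise let $F_2/F_1$ be unramified of degree $\bp$. Multiplication gives a surjection
\[
(\Omega\times Z)\rtimes\Aut P_0\longrightarrow P_0\rtimes\Aut P_0
\]
whose kernel $N$ is cyclic of order $\bp$. The obstruction to lifting $\theta_1$ lies in $H^2(F_1,N)$. By local duality, the restriction $H^2(F_1,N)\to H^2(F_2,N)$ is dual to the norm $H^0(F_2,N^*)\to H^0(F_1,N^*)$, where $N^*$ is the Cartier dual. A generator of $\Gal(F_2/F_1)$ acts on $H^0(F_2,N^*)$ trivially if $p$ is odd, and by $\pm1$ if $p=2$. The norm is therefore zero, and $\theta_1$ lifts over $F_2$. The lift gives homomorphisms
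\[
\theta_\Omega\colon G_{F_2}\to\Omega\rtimes\Aut\Omega,\qquad \theta_Z\colon G_{F_2}\to Z\rtimes\Aut Z .
\]
Their components in the automorphism groups are tamely ramified. An element of $P_{F_2}$ killed by both acts trivially on $V$. We also note that
\begin{equation}\label{eq:F2}
[F_2:F]\leq p^{a-1}\ \text{ if $p$ is odd},\qquad [F_2:F]\leq \min(8,2^{a})\ \text{ if } p=2 .
\end{equation}

\medskip

\emph{The small members.} There are none if $Z=Z_0$. Otherwise $G_{F_2}$ acts on the set $Z$ through $\theta_Z$ and permutes the cosets of $Z_0$. Choose one coset in each orbit. The action of its stabiliser on it cuts out a small extension, as in the previous case. The total weight over $F$ is $n_0=[F_2:F]\,[Z:Z_0]$. By lemma~\ref{lem:dim},
\[
n_0=p^a\leq\frac{n}{p-1}\leq\frac n2\quad\text{if $p$ is odd},\qquad n_0\leq 2^{a+1}\leq 2^{2-r}n\leq\frac n2\quad\text{if }p=2 .
\]

\emph{The Heisenberg member.} Let $H_2$ be the image of $G_{F_2}$ in $\Aut\Omega$. It is an extension of a cyclic group, generated by Frobenius, by an inertia subgroup of order prime to $p$. Its Sylow $p$-subgroups are thus cyclic, say of order $u$. Let $F_3/F_2$ be unramified of degree $u$. The image $H$ of $G_{F_3}$ in $\Aut\Omega$ has order prime to $p$. Composing $\theta_\Omega$ with the representation of lemma~\ref{lem:matrix} gives a Heisenberg extension of $F_3$ of level $r$. Together with the small members, it controls $V$.

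Its weight is $n_r=u\,[F_2:F]$. By \eqref{eq:F2} and lemmas~\ref{lem:dim} and~\ref{lem:exp},
\[
n_r\leq 16\,r\,n/p^r\leq n/2,
\]
where the last inequality uses $p^r>2^{10}$. This proves (\ref{it:sum}) and (\ref{it:small}), and also (\ref{it:heis}) when $r\geq2$.

\medskip

Suppose finally that $r=1$. Then $p>q_0$ and $F_1=F$. We claim that the image $H_1$ of $T$ in $\Aut\Omega$, which contains $H_2$, has order prime to $p$. The group $P$ acts trivially on the plane $W$. The inverse image in $\Omega$ of a line stable under $H_1$ would therefore be a non-cyclic abelian group normalised by $G_F$. So $H_1$ acts irreducibly on $W$.

An irreducible subgroup of $\GL_2(\F_p)$ of order divisible by $p$ contains $\SL_2(\F_p)$, see \cite{Se72} proposition~15. As $H_1$ is solvable, its image in $\GL(W)$ has order prime to $p$. The kernel of $H_1\to\GL(W)$ is a cyclic $p$-group, since the Sylow $p$-subgroups of a finite quotient of $T$ are cyclic. It is also a submodule of the irreducible plane $\Hom(W,\Omega')$, so it is trivial.

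The claim follows. Hence $u=1$ and $n_1\leq n/(p(p-1))\leq 2n/p^2$. This completes the proof of theorem~\ref{theo:local}.\qed

\section{Construction of a global Galois extension}\label{sec:global}

In this section $K$ is a number field and $S$ is a finite set of finite places of $K$. For a Galois extension $L/K$ and $v\in S$, we write $L_v$ for the completion of $L$ at a place above $v$.

\subsection{Some approximation statements}

\subsubsection{} We use two classical facts.
\begin{itemize}
\item[(A)] Given étale $K_v$-algebras of the same degree $N$ for $v\in S$, there is a field extension $K'/K$ of degree $N$ such that the $K'\otimes_KK_v$ are the given algebras. This follows from weak approximation and Krasner's lemma, with one auxiliary place to ensure irreducibility.
\item[(B)] Suppose that all places of $S$ lie above $p$ and that $m$ is prime to $p$. Then any family of characters $G_{K_v}\to\Z/m\Z$, for $v\in S$, comes from a character $G_K\to\Z/m\Z$. This is the Grunwald--Wang theorem, \cite{AT} chapter~X. There is no obstruction because the extensions $K_v(\mu_m)/K_v$ for $v\in S$ are unramified, hence cyclic.
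\end{itemize}

\begin{lem}\label{lem:H1}
Let $U$ be a finite direct sum of modules of the form $\Ind_{G_{K'}}^{G_K}\F_{p^k}(\psi)$, where $K'/K$ is finite and $\psi\colon G_{K'}\to\F_{p^k}^\times$ is a character. For any finite set $\Sigma$ of places, the map $H^1(K,U)\to\bigoplus_{v\in\Sigma}H^1(K_v,U)$ is surjective.
\end{lem}

\begin{proof}
By Shapiro's lemma we may assume $U=\F_{p^k}(\psi)$. The splitting field $K_1$ of $U$ and $\mu_p$ has degree prime to $p$ over $K$. Over $K_1$ the module $U$ is a sum of copies of $\mu_p$, and the statement follows from Kummer theory and weak approximation. The corestrictions $\bigoplus_{w\mid v}H^1(K_{1,w},U)\to H^1(K_v,U)$ are surjective, which gives the statement over $K$.
\end{proof}

\subsubsection{} The next lemma provides the extra coordinate mentioned in the introduction.

\begin{lem}\label{lem:cup}
Let $\omega\colon G_K\to\F_p^\times$ be a character, and let $\xi\in H^2(K,\F_p(\omega))$ be trivial at the places of $S$. Then $\xi=\eta'\cup x'$ for some $\eta'\in H^1(K,\F_p(\omega))$ and $x'\in H^1(K,\F_p)$ which are both trivial at the places of $S$.
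\end{lem}

\begin{proof}
By lemma~\ref{lem:H1}, there is a non-zero $x'$ which is trivial on $S$ and non-trivial at each of the finitely many places where $\xi$ is non-trivial. Let $K_1$ be the splitting field of $\omega$ and $\mu_p$, and let $K_2/K_1$ be the cyclic extension of degree $p$ defined by $x'$.

Over $K_1$ we identify $\F_p(\omega)$ with $\mu_p$, so that $\xi$ becomes a Brauer class. This class is split by $K_2$ at every place, hence globally. It is therefore equal to $(\alpha)\cup x'$ for some $\alpha\in K_1^\times$, and we may multiply $\alpha$ by any norm from $K_2$. The places above $S$ split in $K_2/K_1$. By weak approximation in $K_2$, we may thus assume that $\alpha$ is a $p$-th power at these places. The projection formula shows that $\eta'=[K_1:K]^{-1}\operatorname{cor}_{K_1/K}(\alpha)$ works.
\end{proof}

\subsection{Small extensions and Heisenberg extensions}

Put $c(p,0)=b!$ if $p\leq q_0$ and $c(p,0)=p^2$ if $p>q_0$. For $r\geq1$ put $c(p,r)=p^{5(2r+1)^5}$. We say that a small extension of a $p$-adic field has \emph{type} $(p,0)$, and that a Heisenberg extension of level $r$ has type $(p,r)$.

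\begin{prop}\label{prop:types}
For each $v\in S$ let $E_v/K_v$ be an extension of type $(p,r)$, where $(p,r)$ does not depend on $v$. There is a Galois extension $L/K$ of degree at most $c(p,r)$ such that $L_v\supset E_v$ for all $v\in S$.
\end{prop}

\begin{proof}
If $r=0$ and $p\leq q_0$, apply (A) in degree $b$ and take the Galois closure. If $r=0$ and $p>q_0$, a homomorphism to $\F_p\rtimes\F_p^\times$ consists of a character $\omega$ and a cocycle with values in $\F_p(\omega)$. We globalise the character by (B) and the class of the cocycle by lemma~\ref{lem:H1}.

Now let $r\geq1$ and $s=2r+1$. Let $R_v$ be a representation of the form \eqref{eq:heis} which cuts out $E_v$, with upper character $\omega_v$ and middle block $W_v$.

\medskip

\emph{Step 1: the diagonal blocks.} By (B), the $\omega_v$ come from a character $\omega\colon G_K\to\F_p^\times$.

The image of $G_{K_v}$ in $\GL(W_v)$ has order prime to $p$. It is thus a tame quotient, and so it is metacyclic. Its representations in characteristic $p$ are semisimple, and its irreducible representations over $\overline{\F}_p$ are induced from characters.

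Let $W'$ be an irreducible summand of $W_v$, and let $\Ind_{G_{F'}}^{G_{K_v}}\psi$ be an irreducible summand of $W'\otimes\overline{\F}_p$. Then $m=[F':K_v]\leq s$. Let $\F_{p^k}$ be the field generated by the values of $\psi$. All $k$ conjugates of $\psi$ over $\F_p$ occur in the restriction of $W'\otimes\overline{\F}_p$ to $G_{F'}$, so $k\leq s$. By semisimplicity $W'$ is a direct summand of $\Ind_{G_{F'}}^{G_{K_v}}\F_{p^k}(\psi)$.

For each $v$, decompose $W_v$ into irreducible modules and number them by integers $j\leq s$. Each of them then has a label $(m,k,j)\in\{1,\dots,s\}^3$. For each label, choose by (A) and (B) an extension $K'/K$ of degree $m$ and a character $G_{K'}\to\F_{p^k}^\times$ which give the pair $(F',\psi)$ at every $v$ where this label is used. Let $U$ be the sum of the $s^3$ induced modules, and let $t$ be the action of $G_K$ on $U$. Each $W_v$ is a direct summand of $U$ as a $G_{K_v}$-module, and
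\[
\dim_{\F_p}U\leq s^5,\qquad |t(G_K)|\leq\big(s!\,p^{s^2}\big)^{s^3}\leq p^{2s^5}.
\]
Adding a complement of $W_v$ to $R_v$ can only enlarge $E_v$. We may therefore assume that $W_v=U$ for all $v\in S$.

\medskip

\emph{Step 2: the other entries.} A continuous map
\[
\sigma\longmapsto\begin{pmatrix}\omega(\sigma)&\eta(\sigma)t(\sigma)&z(\sigma)\\0&t(\sigma)&x(\sigma)\\0&0&1\end{pmatrix}
\]
is a homomorphism if and only if $x$ is a cocycle with values in $U$, $\eta$ is a cocycle with values in $\Hom(U,\F_p(\omega))$, and $dz=-\eta\cup x$. Let $(x_v,\eta_v,z_v)$ correspond to $R_v$.

By means of the trace form, $\Hom(U,\F_p(\omega))$ is also a module of the kind considered in lemma~\ref{lem:H1}. So there are global cocycles $x$ and $\eta$ which are cohomologous to $x_v$ and $\eta_v$ at every $v\in S$. The class of $\eta\cup x$ is trivial on $S$. By lemma~\ref{lem:cup} there are cocycles $x'$ and $\eta'$, with trivial classes on $S$, and a cochain $z$ such that
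\[
dz=-\eta\cup x-\eta'\cup x'.
\]
The triple $\big((x,x'),(\eta,\eta'),z\big)$ defines a representation $R$ of $G_K$ with middle block $U\oplus\F_p$.

Let $R_v^+$ be the sum of $R_v$ and a trivial line, placed in the middle block. After conjugating $R_v^+$ by a block unipotent matrix, we may assume that its two cocycles are equal to the restrictions of those of $R$. The corner entries of $R$ and $R_v^+$ then differ by a cocycle of $G_{K_v}$ with values in $\F_p(\omega)$. By lemma~\ref{lem:H1}, we can add a global cocycle to $z$ so that all these differences become coboundaries. The restriction of $R$ to $G_{K_v}$ is then conjugate to $R_v^+$ for every $v\in S$.

The field $L$ cut out by $R$ therefore satisfies $L_v\supset E_v$, and
\[
[L:K]\leq (p-1)\,|t(G_K)|\,p^{2\dim U+3}\leq p^{4s^5+4}\leq c(p,r).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:wreath}
Let $\mT$ be a finite set of types and let $N\geq1$ be an integer. For each $v\in S$, let $(E_{v,i}/F_{v,i})$ be a family of total weight at most $N$ over $K_v$, each member of which is either trivial or has its type in $\mT$. There is a Galois extension $L/K$ such that $L_v$ contains all the $E_{v,i}$ for each $v\in S$, and
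\[
[L:K]\leq N!\,\prod_{(p,r)\in\mT}c(p,r)^N .
\]
\end{cor}

\begin{proof}
By (A), choose $K'/K$ of degree $N$ such that $K'\otimes K_v$ is the product of the $F_{v,i}$ and of copies of $K_v$. The $F_{v,i}$ are the completions of $K'$ at distinct places. Apply proposition~\ref{prop:types} over $K'$ once for each type, and let $L'$ be the compositum of the resulting fields. It is Galois over $K'$, of degree at most $\prod c(p,r)$. Its Galois closure $L$ over $K$ has degree at most $N!\,[L':K']^N$.
\end{proof}

\subsection{Killing the finite monodromy}

\subsubsection{} We first deal with wild inertia. All implied constants below are absolute.

\begin{theo}\label{theo:wild}
Let $n\geq2$, and for each $v\in S$ let $V_v$ be a rational representation of $G_{K_v}$ of dimension $n$. There is a Galois extension $L/K$ such that $P_{L_v}$ acts trivially on $V_v$ for all $v\in S$, and
\[
\log[L:K]\leq n\log n+O\big(n\sqrt{\log n}\big).
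\]
\end{theo}

\begin{proof}
For each $v$ choose a family as in theorem~\ref{theo:local}. It suffices to find $L$ such that each $L_v$ contains all members of the family at $v$. Put
\[
y=q_0+\sqrt{\log n},\qquad \mT=\{(p,0)\mid p\leq y\}\cup\{(p,r)\mid r\geq1,\ q(p,r)\leq y^2\}.
\]

\emph{The main extension.} At a place above $p\leq y$, we keep the members whose type is in $\mT$. Their total weight is at most $n$ by theorem~\ref{theo:local}~(\ref{it:sum}).

At a place above $p>y$, no member has its type in $\mT$. There, each small member $E_i/F_i$ is the splitting field of an étale $F_i$-algebra of degree $p$. We replace it by the trivial extensions of the factors of this algebra. A Galois extension of $K_v$ containing these factors contains $E_i$. By theorem~\ref{theo:local}~(\ref{it:small}), their total weight is at most $np/(p-1)\leq n(1+2/y)$.

We apply corollary~\ref{cor:wreath} to these families, with $N=\lfloor n(1+2/y)\rfloor$, and obtain a field $L_0$. Consider the sum $\sum_{\mT}\log c(p,r)$. The terms with $r\leq 2$ have $p\leq y$ and contribute $O(y)$ by Chebyshev's estimate. The terms with $r\geq3$ have $p\leq y^{2/3}$ and $r=O(\log y)$, and they also contribute $O(y)$. Hence
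\[
\log[L_0:K]\leq N\log N+O(Ny)= n\log n+O\Big(\frac{n\log n}{y}+ny\Big).
\]

\emph{The remaining types.} These are the pairs $(p,r)$ with $r\geq1$ and $q(p,r)>y^2$. For each such pair which occurs, we apply corollary~\ref{cor:wreath} to the members of this type alone, with
\[
N_{p,r}=\min\big(n,\lfloor16\,r\,n/q(p,r)\rfloor\big).
\]
This is allowed by theorem~\ref{theo:local}~(\ref{it:sum}) and (\ref{it:heis}). We obtain fields $L_{p,r}$ with
\[
\sum\log[L_{p,r}:K]\leq16\,n\log n\sum_{q(p,r)>y^2}\frac{r}{q(p,r)}+16\,n\sum_{p,\;r\geq1}\frac{r\log c(p,r)}{q(p,r)} .
\]
The last series converges. In the first one, the terms with $r\leq2$ contribute at most $3\sum_{p>y}p^{-2}=O(1/y)$. The others contribute at most $y^{-1}\sum_{p,\,r\geq3}r\,p^{-r/2}=O(1/y)$.

The compositum $L$ of $L_0$ and the $L_{p,r}$ has the required properties.
\end{proof}

\subsubsection{} We can now prove theorem~\ref{theo:main}.

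\begin{proof}
Let $S$ be the set of places of bad reduction of $A$. By paragraph~\ref{par:monod}, theorem~\ref{theo:wild} applies to the Tate modules of $A$ with $n=2g$. It gives a Galois extension $L'/K$.

An element of $\Phi_{A,v}$ has a rational characteristic polynomial of degree $2g$. A prime power $m$ dividing its order thus satisfies $\varphi(m)\leq2g$, so that $m\leq 4g$. The exponent of $\Phi_{A,v}$ therefore divides $e=\lcm(1,\dots,4g)$, and $\log e=O(g)$. Let $\alpha\in K^\times$ be a uniformiser at every place of $S$, and put
\[
L=L'(\mu_e,\alpha^{1/e}).
\]
This field is Galois over $K$, of degree at most $e^2[L':K]$. The bound of the theorem follows from \eqref{eq:mink}.

Let $v\in S$ lie above $p$, and let $P$ be the image of $P_{K_v}$ in $\Phi_{A,v}$. The tame quotient $\Phi_{A,v}/P$ is cyclic of order dividing $e$, and $e$ divides the ramification index of $L_v/K_v$. So the image of $I_{L_v}$ in $\Phi_{A,v}$ lies in the $p$-group $P$. This image has order prime to $p$, because $P_{L_v}$ acts trivially. It is therefore trivial, and $A_L$ is semi-stable.
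\end{proof}

\section{Lower bounds for the semi-stability degree}\label{sec:opt}

\subsection{The degree over a fixed number field}

\subsubsection{} Both lower bounds come from the same local polynomials.

\begin{lem}\label{lem:poly}
Let $p$ be odd, let $F$ be a $p$-adic field with uniformiser $\pi$, and let $m\geq1$ be prime to $p$. Let $J$ be the inertia group of the splitting field of $(X^p-1)^m-\pi$ over $F$. Its wild inertia subgroup is isomorphic to $(\Z/p\Z)^m$. If $m$ is a prime greater than $p$, then $J$ has an element of order $m$ which acts on this subgroup by the regular representation.
\end{lem}

\begin{proof}
Let $\varpi^m=\pi$, let $\zeta$ be a primitive $m$-th root of unity, and put $F'=F^{\nr}(\varpi)$. The splitting field over $F^{\nr}$ is obtained from the tame extension $F'(\mu_p)$ by adjoining the $p$-th roots of the $u_i=1+\zeta^i\varpi$, for $0\leq i<m$. We show that the $u_i$ are independent modulo $p$-th powers. It is enough to check this in $F'$, since $[F'(\mu_p):F']$ is prime to $p$.

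Let $0\leq a_i<p$ be integers, not all zero, and put $h(T)=\prod_i(1+\zeta^iT)^{a_i}\in\Z_p[\zeta][T]$. Modulo $p$, the logarithmic derivative $\sum_i a_i\zeta^i/(1+\zeta^iT)$ is non-zero, with numerator of degree at most $m-1$. So the reduction of $h$ has a term whose degree is prime to $p$, and the least such degree $j$ satisfies $j\leq m$. There are then a polynomial $h_1$ with $h_1(0)=1$ and a unit $c$ such that
\[
h(T)\equiv h_1(T)^p+cT^j\pmod{(pT,\;T^{j+1})}.
\]
Normalise the valuation of $F'$ so that $\varpi$ has valuation $1$, and let $e'\geq m$ be the valuation of $p$. Then $h(\varpi)h_1(\varpi)^{-p}-1$ has valuation exactly $j$. On the other hand, for a principal unit $u$, the valuation of $u^p-1$ is either divisible by $p$ or at least $pe'/(p-1)>m$. Hence $h(\varpi)=\prod_i u_i^{a_i}$ is not a $p$-th power.

The first assertion now follows from Kummer theory. If $m>p$ is prime, an element of order $m$ of $J$ fixes $\mu_p$ and permutes the $u_i$ cyclically. This gives the second assertion.
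\end{proof}

\subsubsection{}\label{par:jac} Let $K$ be a number field and let $S$ be a finite set of places with odd residue characteristics $p_v$. For $v\in S$, let $m_v\geq 1$ be prime to $p_v$ and satisfy $p_vm_v\leq2g+1$. Multiply the polynomial of lemma~\ref{lem:poly} by linear factors over $K_v$ to obtain a monic separable polynomial $f_v$ of degree $2g+1$. By weak approximation and Krasner's lemma, there is a monic separable $f\in K[X]$ of degree $2g+1$ with the same splitting field as $f_v$ over each $K_v$. Let $A$ be the Jacobian of the curve $Y^2=f(X)$.

The splitting field of $f$ is $K(A[2])$. So $I_{K_v}$ acts on $A[2]$ through the group $J_v$ given by lemma~\ref{lem:poly}. If $A$ is semi-stable over a finite extension $E/K_v$, then $I_E$ acts unipotently on the $2$-adic Tate module. It follows that
\begin{equation}\label{eq:two}
\text{the image of $I_E$ in $J_v$ is a $2$-group.}
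\end{equation}

\begin{proof}[Proof of theorem~\ref{theo:fixed}]
Only the first inequality remains to be proved. For each odd prime $p\leq g$, choose a place $v$ above $p$. Let $m_v$ be one of the two positive integers $\lfloor2g/p\rfloor$ and $\lfloor2g/p\rfloor-1$, chosen prime to $p$. Let $A$ be the Jacobian constructed above, and let $L/K$ be any finite extension with $A_L$ semi-stable.

For a place $w$ of $L$ above $v$, the index of the image of $I_{L_w}$ in $J_v$ divides the ramification index of $w$ over $v$. By \eqref{eq:two}, this ramification index is divisible by $p^{m_v}$. Summing the local degrees, we see that $p^{m_v}$ divides $[L:K]$. Hence
\[
\log[L:K]\geq\sum_{3\leq p\leq g}\Big(\frac{2g}{p}-2\Big)\log p=2g\log g+O(g),
\]
and we conclude by \eqref{eq:mink}.
\end{proof}

\subsection{Solvable extensions}

\subsubsection{} Fix an integer $k\geq2$, and put $\delta=1/k$ and $x=g^{1-\delta}$. All estimates below are for $g\to\infty$ with $k$ fixed. We write $\tau$ for the divisor function, so that $\tau(N)=N^{o(1)}$, and $\ord_m(p)$ for the order of $p$ modulo $m$. We begin with a counting argument of the kind used by Vinogradov for power non-residues.

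\begin{lem}\label{lem:order}
For $g$ large there are an odd prime $p\leq(x/2)^\delta$ and a set $\mN$, containing at least half of the primes in $(x/2,x]$, such that $\ord_m(p)>x^{1-\delta}$ for all $m\in\mN$.
\end{lem}

\begin{proof}
Fix a prime $m\in(x/2,x]$ and a subgroup of $\F_m^\times$ of order at most $x^{1-\delta}$. Suppose that it contains the classes of $s$ primes $p\leq(x/2)^\delta$. The products of $k$ of these primes give at least $s^k/k!$ distinct integers less than $m$, all in the subgroup. Hence $s\leq kx^{\delta-\delta^2}$.

So at most $\tau(m-1)\,k\,x^{\delta-\delta^2}$ primes $p\leq (x/2)^\delta$ satisfy $\ord_m(p)\leq x^{1-\delta}$. For $g$ large, this is less than half of the odd primes up to $(x/2)^\delta$. The lemma follows by averaging over $m$.
\end{proof}

\subsubsection{} We now prove theorem~\ref{theo:solv}.

\begin{proof}
Take $p$ and $\mN$ as in lemma~\ref{lem:order}. For $m\in\mN$ we have $p<m$ and $pm\leq g$. Let $K$ be a number field with distinct places $v_m$ above $p$, indexed by $m\in\mN$. Let $A$ be the Jacobian of paragraph~\ref{par:jac} for these places, with $m_{v_m}=m$. Let $L/K$ be Galois with solvable group $\Gamma$, and assume that $A_L$ is semi-stable.

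Fix a chief series of $\Gamma$, and let $B$ be the direct sum of those factors which are $p$-groups. It is an $\F_p[\Gamma]$-module, and $\log|\Gamma|\geq\dim B$. We prove that
\begin{equation}\label{eq:B}
\dim B\geq x^{2-\delta-o(1)}.
\end{equation}
Since $(1-\delta)(2-\delta)>2-3\delta$, this gives the theorem when $3\delta<\varepsilon$. We may assume $\dim B\leq x^2$.

\medskip

Let $m\in\mN$, and let $Q\subset\Gamma$ be a wild inertia group at $v_m$. By \eqref{eq:two}, the corresponding inertia group maps onto the quotient of $J_{v_m}$ by a normal $2$-subgroup. By lemma~\ref{lem:poly}, it contains an element $\gamma_m$ of $m$-power order which normalises $Q$ and has $m-1$ non-trivial eigenvalues on an elementary abelian quotient of $Q$. Intersecting $Q$ with the chief series gives a filtration stable under $\gamma_m$, and the sum of its graded pieces embeds in $B$. By the Jordan--Hölder theorem, $\gamma_m$ has at least $m-1$ non-trivial eigenvalues on $B$.

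Let $H$ be a Hall $\mN$-subgroup of the solvable group $\Gamma$. It contains a conjugate of each $\gamma_m$, and its order is prime to $p$. Write $B=\bigoplus_iB_i$ with $B_i$ irreducible under $H$, and let $H_i$ be the image of $H$ in $\GL(B_i)$. We have shown that
\begin{equation}\label{eq:cover}
\sum_{i\,:\;m\text{ divides }|H_i|}\dim B_i\geq m-1\qquad\text{for all }m\in\mN .
\end{equation}

\medskip

Suppose first that some $H_i$ is not abelian. The module $B_i\otimes\overline{\F}_p$ is the sum of the $f$ Frobenius conjugates of a faithful irreducible module $B'$. The dimension of $B'$ is greater than $1$ and divides $|H_i|$, so it exceeds $x/2$.

A minimal normal subgroup of $H_i$ is an elementary abelian $m$-group for some $m\in\mN$. Let $\lambda$ be a non-trivial character of this subgroup which occurs in $B'$. The character $\lambda^{p^f}$ also occurs in $B'$, so by Clifford's theorem it equals $\lambda^h$ for some $h\in H_i$. Thus $h$ normalises the group $\langle\lambda\rangle$ of order $m$. The prime factors of $m-1$ are less than $x/2$, so $h$ has order prime to $m-1$ and fixes $\lambda$. Therefore $\ord_m(p)$ divides $f$, and
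\[
\dim B_i=f\dim B'>x^{2-\delta}/2 .
\]
This proves \eqref{eq:B} in this case.

\medskip

Suppose now that every $H_i$ is abelian. Then $H_i$ embeds in $\F_{p^f}^\times$, where $f=\dim B_i\leq x^2$. If $m\in\mN$ divides $|H_i|$, then $\ord_m(p)$ is a divisor of $f$ greater than $x^{1-\delta}$, and $m$ is congruent to $1$ modulo this divisor. So at most $\tau(f)\,x^\delta\leq x^{\delta+o(1)}$ elements of $\mN$ divide $|H_i|$. Summing \eqref{eq:cover} over $\mN$ gives
\[
x^{\delta+o(1)}\dim B\geq\sum_{m\in\mN}(m-1)\gg\frac{x^2}{\log x},
\]
and \eqref{eq:B} follows again.
\end{proof}

\subsubsection{} A smooth projective geometrically connected curve of genus at least $2$ has stable reduction if and only if its Jacobian is semi-stable, by \cite{DM69} theorem~2.4. All the abelian varieties constructed in this section are Jacobians. We therefore obtain the following.

\begin{cor}\label{cor:curves}
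Theorems~\ref{theo:main}, \ref{theo:fixed} and~\ref{theo:solv} remain true if abelian varieties of dimension $g$ are replaced by curves of genus $g\geq2$, and semi-stable reduction by stable reduction.
\end{cor}

\begin{thebibliography}{SGA7}

\bibitem[AT]{AT} E.~Artin and J.~Tate, \emph{Class field theory}, AMS Chelsea Publishing, 2009.

\bibitem[DM69]{DM69} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IHÉS 36 (1969), 75--109.

\bibitem[De26]{De26} J.~L.~Demeio, \emph{Solvable descent and the Grunwald problem for solvable groups}, arXiv:2604.18099.

\bibitem[SGA7]{sga} A.~Grothendieck, \emph{Modèles de Néron et monodromie}, exposé IX in \emph{Groupes de monodromie en géométrie algébrique I}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[Hu67]{Hu67} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem[Iw55]{Iw55} K.~Iwasawa, \emph{On Galois groups of local fields}, Trans. Amer. Math. Soc. 80 (1955), 448--469.

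\bibitem[Ko77]{Ko77} H.~Koch, \emph{Classification of the primitive representations of the Galois group of local fields}, Invent. Math. 40 (1977), 195--216.

\bibitem[Ph21]{Ph21} S.~Philip, \emph{On the degree of semi-stable reduction}, arXiv:2107.13613.

\bibitem[Ph24]{Ph24} S.~Philip, \emph{Groupes de monodromie finie des variétés abéliennes}, arXiv preprint, December 2024.

\bibitem[Ph26]{Ph26} S.~Philip, \emph{The local obstruction to semi-stable reduction for abelian varieties}, Math. Res. Rep. 7 (2026), 45--58.

\bibitem[Ro58]{Ro58} P.~Roquette, \emph{Realisierung von Darstellungen endlicher nilpotenter Gruppen}, Arch. Math. 9 (1958), 241--250.

\bibitem[Se72]{Se72} J.-P.~Serre, \emph{Propriétés galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

\bibitem[SZ95]{SZ95} A.~Silverberg and Yu.~G.~Zarhin, \emph{Semistable reduction and torsion subgroups of abelian varieties}, Ann. Inst. Fourier 45 (1995), 403--420.

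\bibitem[SZ98]{SZ98} A.~Silverberg and Yu.~G.~Zarhin, \emph{Subgroups of inertia groups arising from abelian varieties}, J. Algebra 209 (1998), 94--107.

\end{thebibliography}

\end{document}
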